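\documentclass[11pt, oneside]{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{Exponentially Many List-Colorings of Graphs on Surfaces via Kempe Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly and Postle proved that if $G$ is a triangle-free graph on $n$ vertices in a surface of genus $g$ and $L$ is a 4-list-assignment for $G$, then every $L$-coloring of a proper subgraph $H$ that extends to $G$ has at least $2^{(n-130(g+|V(H)|))/8}$ extensions. Their proof uses discharging. Bounds of this kind were later derived from the Alon--F\"uredi theorem on the nonzeros of a polynomial. We give a self-contained proof that needs neither method. Apart from Euler's formula, it consists of two paragraphs: one counts the edges of Kempe chains, and the other repeatedly halves the set of extensions. It gives the better bound $2^{(n-2g)/3-|V(H)|}$, where $g$ is the Euler genus, and it also proves the corresponding theorems of Postle and Thomas for 5-list-assignments and for 3-list-assignments of graphs of girth at least five.
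\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A {\em list-assignment} $L$ for a graph $G$ gives each vertex $v$ a finite nonempty set $L(v)$ of colors. It is a {\em $k$-list-assignment} if every list has at least $k$ colors. An {\em $L$-coloring} of a subgraph of $G$ chooses a color from the list of each of its vertices, so that the ends of each of its edges get different colors. By the {\em genus} of a surface we mean its Euler genus.

A sparse graph that has one $L$-coloring often has exponentially many. For ordinary colorings of graphs on a fixed surface, Thomassen \cite[Theorem 2.1]{Th06} deduced this from Euler's formula by a short argument. His proofs for list-colorings of planar graphs are much longer, and give the following.

\begin{thm}\cite{Th07a,Th07b}
A planar graph on $n$ vertices has at least $2^{n/9}$ colorings from each 5-list-assignment. If its girth is at least five, then it has at least $2^{n/10000}$ colorings from each 3-list-assignment.
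\end{thm}

Postle and Thomas allowed an arbitrary surface and a precolored subgraph.

\begin{thm}\label{surface lists}\cite{PT18,P21}
For some constants $\epsilon,\alpha>0$, the following is true. Suppose that $G$ has $n$ vertices and is embedded in a surface of genus $g$, and that either $L$ is a 5-list-assignment, or $L$ is a 3-list-assignment and $G$ has girth at least five. Then every $L$-coloring of a subgraph $H\subsetneq G$ that extends to $G$ has at least $2^{\epsilon(n-\alpha(g+|V(H)|))}$ extensions.
\end{thm}

Kelly and Postle settled the intermediate case using reducible configurations and discharging. Their theorem is the subject of this paper.

\begin{thm}\label{main thm}\cite{KP18}
Suppose that $G$ is triangle-free, has $n$ vertices, and is embedded in a surface of genus $g$, and that $L$ is a 4-list-assignment for $G$. Then every $L$-coloring of a subgraph $H\subsetneq G$ that extends to $G$ has at least $2^{(n-130(g+|V(H)|))/8}$ extensions.
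\end{thm}

The simplest earlier route to Theorem \ref{main thm} that we know is algebraic. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c \cite{BGGSZ22} counted list-colorings as the nonzeros of the graph polynomial $\prod_{uv\in E(G)}(x_u-x_v)$, using a theorem of Alon and F\"uredi \cite{AF93}. In this way Dahlberg, Kaul, and Mudrock \cite{DKM23} obtained $4^{(n+4)/3}$ colorings in the triangle-free planar case, and they noted that the method applies to other surfaces. Precolored vertices can be handled by giving them lists of size one. The work in that approach lies in the Alon--F\"uredi theorem. The form needed is proved in \cite{BGGSZ22} by a double induction on the degree and the number of variables, using polynomial division and an auxiliary inequality for products of integers.

We use no polynomials, and we prove the following directly.

\begin{thm}\label{real thm}
Let $k\geq2$, let $G$ be a graph with $n$ vertices and $m$ edges, and let $L$ be a $k$-list-assignment for $G$. If an $L$-coloring $\phi$ of a subgraph $H$ extends to an $L$-coloring of $G$, then it has at least $2^{\,n-|V(H)|-m/(k-1)}$ such extensions.
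\end{thm}

The surface enters only through a standard consequence of Euler's formula. If a graph with $n$ vertices and $m$ edges is embedded in a surface of genus $g$ and has no cycle of length less than $r$, where $r\geq3$, then
\begin{equation}\label{euler}
m\leq\frac{r}{r-2}\,(n+g).
\end{equation}
Indeed, by deleting vertices of degree at most one, we may assume that the graph is nonempty and has minimum degree at least two. Then each of the $f$ faces has a boundary walk containing a cycle, so $rf\leq 2m$. Now (\ref{euler}) follows from the inequality $n-m+f\geq2-g$, which holds whether or not the embedding is 2-cell.

\begin{proof}[Proof of Theorem \ref{main thm} assuming Theorem \ref{real thm}]
By (\ref{euler}) with $r=4$, the graph $G$ has at most $2(n+g)$ edges. By Theorem \ref{real thm} with $k=4$, the number of extensions is at least
$$2^{(n-2g)/3-|V(H)|}\geq 2^{(n-130(g+|V(H)|))/8}.\qedhere$$
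\end{proof}

The last inequality survives replacing $2g$ by $4g$, so the theorem also holds if $g$ denotes the number of handles of an orientable surface. Taking $(k,r)=(5,3)$ and $(k,r)=(3,5)$ instead gives $2^{(n-3g)/4-|V(H)|}$ and $2^{(n-5g)/6-|V(H)|}$ extensions, respectively. This proves Theorem \ref{surface lists} with $\epsilon=\frac16$ and $\alpha=6$.

The proof of Theorem \ref{real thm} has two steps. In Section \ref{kempe section}, we show that a graph needs many edges to have only one $L$-coloring. In Section \ref{halving section}, we show that if there are $N\geq1$ extensions, then precoloring at most $\log_2N$ more vertices leaves exactly one.

Both steps have precedents. The inequality in the first is due to Eslahchi, Ghebleh, and Hajiabolhassan \cite[Theorem 2]{EGH02}, who reduced it to Truszczy\'nski's bound \cite{Tr84} on the number of edges of a uniquely colorable graph. We prove it by running the classical argument for that bound, which considers two color classes at a time, directly on the lists. The second step is a folklore way to find a small witness set for some member of a family of vectors; see \cite{KLRS96} for this notion. The bound in Theorem \ref{real thm} also follows from the results of \cite{BGGSZ22}. Our contribution is the observation that these two elementary steps suffice, which we have not found in the literature.

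Finally, the base $2$ in Theorem \ref{real thm} can be raised to $k$, which matches the polynomial method. This is not needed for Theorem \ref{main thm}, and we give the short additional argument at the end of Section \ref{halving section}.

\section{Kempe Chains}\label{kempe section}

We begin by recalling a definition.

\begin{define}
Given a coloring of $G$ and distinct colors $a$ and $b$, let $G_{ab}$ be the subgraph induced by the vertices colored $a$ or $b$. The components of $G_{ab}$ are called {\em Kempe chains}.
\end{define}

Exchanging $a$ and $b$ on one such component keeps the coloring proper, although it may violate the lists.

\begin{lemma}\label{unique}\cite{EGH02}
If $G$ has exactly one $L$-coloring, then $\sum_{v\in V(G)}(|L(v)|-1)\leq|E(G)|$.
\end{lemma}

\begin{proof}
Let $\psi$ be the $L$-coloring. For distinct colors $a$ and $b$, let $X_{ab}$ be the set of vertices of $G_{ab}$ whose lists contain both $a$ and $b$. Every component $K$ of $G_{ab}$ has a vertex outside $X_{ab}$, since otherwise exchanging $a$ and $b$ on $K$ would give a second $L$-coloring. As $K$ is connected, it follows that $|X_{ab}\cap V(K)|\leq|V(K)|-1\leq|E(K)|$. Adding over the components gives
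$$|X_{ab}|\leq|E(G_{ab})|.$$
Now add over all unordered pairs $\{a,b\}$. On the left, a vertex $v$ is counted $|L(v)|-1$ times, once for each pair $\{\psi(v),c\}$ with $c\in L(v)\setminus\{\psi(v)\}$. On the right, an edge $uv$ is counted once, for the pair $\{\psi(u),\psi(v)\}$.
\end{proof}

\section{Halving}\label{halving section}

We now shrink lists until Lemma \ref{unique} applies.

\begin{proof}[Proof of Theorem \ref{real thm}]
Replace the list of each $v\in V(H)$ by $\{\phi(v)\}$. The colorings of $G$ from the new lists are the extensions of $\phi$; let $N\geq1$ be their number. As long as $G$ has two colorings from the current lists, choose a vertex $v$ on which they differ. Among the colors that $v$ receives in colorings from the current lists, let $c$ be one that it receives least often, and replace the list of $v$ by $\{c\}$. This step keeps at least one of the colorings and at most half of them. Hence the process stops after some number $t$ of steps, where $2^t\leq N$, and exactly one coloring remains. At least $n-|V(H)|-t$ vertices still have their original lists, and all other lists have size one. So Lemma \ref{unique} gives
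$$(k-1)(n-|V(H)|-t)\leq m.$$
Therefore $N\geq2^t\geq2^{\,n-|V(H)|-m/(k-1)}$.
\end{proof}

This completes the proof of Theorem \ref{main thm}. To improve the base, we branch on all the colors that $v$ receives and delete fewer colors from its list. The resulting bound, and the convexity inequality used below, are those of \cite{BGGSZ22}; Lemma \ref{unique} takes the place of the algebra.

\begin{prop}\label{base k}
Let $k\geq2$, let $G$ be a graph with $m$ edges, and let $L$ be a list-assignment whose lists have size at most $k$. Put $s=\sum_{v\in V(G)}(|L(v)|-1)$. If $G$ has an $L$-coloring, then it has at least $k^{(s-m)/(k-1)}$ of them.
\end{prop}

\begin{proof}
We use induction on the number of $L$-colorings. If there is only one, then $s\leq m$ by Lemma \ref{unique}, and we are done. Otherwise, there is a vertex $v$ such that the set $A$ of colors it receives in $L$-colorings has size $j\geq2$. For $c\in A$, deleting $A\setminus\{c\}$ from $L(v)$ lowers $s$ by $j-1$ and leaves precisely the $L$-colorings in which $v$ has color $c$. Applying the induction hypothesis for each $c\in A$, we obtain at least $j\cdot k^{(s-m-(j-1))/(k-1)}$ colorings in total. This suffices, because the convex function $x\mapsto k^{(x-1)/(k-1)}$ equals $x$ at $x=1$ and at $x=k$, and so is at most $j$ at $x=j$.
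\end{proof}

In the setting of Theorem \ref{real thm}, fix an extension $\psi$ of $\phi$. Give each $v\in V(H)$ the list $\{\phi(v)\}$, and reduce the list of every other vertex $v$ to $k$ colors including $\psi(v)$. Then Proposition \ref{base k} yields $k^{\,n-|V(H)|-m/(k-1)}$ extensions. In particular, the bound in Theorem \ref{main thm} may be replaced by $4^{(n-2g)/3-|V(H)|}$.

\end{document}
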